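# Two circuits and two hyperplanes: a short proof of the two-element serial exchange theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any two elements of a matroid base can be exchanged, symmetrically and one at a time, with two elements of any other base. We give a short proof of this theorem of Greene–Magnanti and Kotlar–Ziv. The proof applies one observation, that a circuit cannot have exactly one element outside a flat, to two circuits and two hyperplanes.

## 1. The theorem and its history

We write $T+e$ for $T\cup\{e\}$ and $T-e$ for $T\setminus\{e\}$, reading such expressions from left to right.

**Theorem.** *Let $A$ and $B$ be bases of a matroid, and let $x,y$ be distinct elements of $A$. There are an ordering $a_1,a_2$ of $x,y$ and distinct $b_1,b_2\in B$ such that*

$$A-a_1+b_1,\qquad B-b_1+a_1,$$

$$A-a_1-a_2+b_1+b_2,\qquad B-b_1-b_2+a_1+a_2$$

*are all bases.*

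**Previous work.** The one-element version is Brualdi's symmetric exchange theorem [1]. The theorem above is the main result of Kotlar and Ziv [5, Theorem 3.3], who deduced from it the rank-four case of Gabow's conjecture [2]. As Oki and Schwarcz [7] record, Greene and Magnanti [3] had proved it independently in 1975.

Both [3] and [5] conjecture the analogous statement for subsets of any size. For three prescribed elements, McGuinness [6] proved it in binary matroids. Kotlar [4] showed that, for disjoint bases of any matroid of rank at least three, *some* three elements can be exchanged serially. See [7] for a recent account.

**What is new.** The contribution is a simpler proof. As in [5], we try one exchange and, if it cannot be continued, find two other elements of $B$. These are the same two elements that Kotlar and Ziv choose. Most of their work goes into showing that this choice succeeds, by following fundamental circuits through further exchanges.

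We replace that work by a direct check. The hyperplane and the circuit that block the first attempt themselves certify the second, and the order of $x$ and $y$ is chosen last, by one augmentation. No exchange theorem is assumed, not even Brualdi's. Section 4 gives the comparison in detail.

## 2. The proof

Write $\operatorname{cl}$ for closure. Recall that an independent set stays independent when we add an element outside its closure. Besides this and the augmentation axiom, we use two textbook facts [8, Chapter 1].

**(F1)** A circuit cannot have exactly one element outside a flat. This holds because each element of a circuit is spanned by the others.

**(F2)** If $T$ is a base and $e\notin T$, then $T+e$ contains a unique circuit. This circuit contains $e$, and deleting any one of its elements from $T+e$ leaves a base.

**Proof of the theorem.** Assume $x,y\notin B$; the degenerate case is noted at the end. Put
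$$I=A-x-y,\qquad S=B+x+y.$$

*First attempt.* Let $F=\operatorname{cl}(A-x)$, and let $D$ be the circuit in $B+x$. Since $x\in D\setminus F$, (F1) gives an element $b\in B$ in $D\setminus F$. Thus $A-x+b$ and $B+x-b$ are bases.

Let $H=\operatorname{cl}(I+b)$, and let $C$ be the circuit in $S-b=(B+x-b)+y$. Then $y\in C\setminus H$. If some $e\in B$ lies in $C\setminus H$, then $I+b+e$ and $S-b-e$ are bases, so we exchange $x$ for $b$ and then $y$ for $e$. Otherwise, (F1) forces
$$C\setminus H=\{x,y\}.\tag{$*$}$$

*Second attempt.* Now $x$ lies in both $C\setminus F$ and $D\setminus H$. By (F1) there are elements
$$c\in C\setminus F,\qquad d\in D\setminus H$$
other than $x$. Both lie in $B$, because $y\in F$ and $y\notin D$. So $(*)$ gives $c\in H$ and $d\notin C$; in particular $c\ne d$. Two consequences follow.

- The set $I+c$ is independent, as $c\notin F$. It lies in $H$ and $d$ does not. Hence **$I+c+d$ is a base**.
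- The set $B+x-d$ is a base, as $d\in D$. Adding $y$ gives $S-d$, which contains $C$. Since $x,y,c\in C$, (F2) shows that **$S-d-x$, $S-d-y$ and $S-d-c$ are bases**.

Finally, augment the independent set $I+d$ from $A$ to a base $I+d+a_2$, where $a_2\in\{x,y\}$. Let $a_1$ be the other element of $\{x,y\}$. Exchanging $a_1$ for $d$ gives the bases $I+d+a_2$ and $S-d-a_2$. Then exchanging $a_2$ for $c$ gives the bases $I+c+d$ and $S-d-c$, as required.

*Degenerate case.* If $x$ or $y$ lies in $B$, exchange each such element for itself. If an element remains, call it $x$ and exchange it for the element $b$ found in the first paragraph of the first attempt, which does not involve $y$. ∎

When $x,y\notin B$, the chosen elements of $B$ lie outside $\operatorname{cl}(I)$, hence in $B\setminus A$. So the proof also gives the formulation in [7], which exchanges a pair in $A\setminus B$ for a pair in $B\setminus A$.

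## 3. Rank four

For completeness we derive the other result of [5], following the argument given there. Call $(a,b)\in A\times B$ a *symmetric exchange* if $A-a+b$ and $B-b+a$ are bases.

**Corollary.** *Disjoint bases $A,B$ of a rank-four matroid have orderings $a_1,\dots,a_4$ and $b_1,\dots,b_4$ such that, for each $i$, exchanging $\{a_1,\dots,a_i\}$ with $\{b_1,\dots,b_i\}$ gives two bases.*

**Proof.** Split $A$ into pairs $X$ and $X'$. Apply the theorem to each pair, both times starting from $(A,B)$, to get pairs $Y,Y'\subseteq B$. We may assume that there is a symmetric exchange $(a,b)$ with $a\notin X$ and $b\notin Y$, for the following reason.

- If $Y\cap Y'=\emptyset$, take the first step in the exchange of $X'$ for $Y'$.
- Otherwise, choose $b\in B\setminus(Y\cup Y')$. The first paragraph of the first attempt, with $A$ and $B$ interchanged, gives a symmetric exchange $(a,b)$. Swap the names of $(X,Y)$ and $(X',Y')$ if necessary, so that $a\notin X$.

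Order $A$ and $B$ to begin with $X$ and $Y$, in the orders given by the theorem, and to end with $a$ and $b$. The first two steps give bases by the theorem. The third gives $(B-b+a,\ A-a+b)$, and the fourth gives $(B,A)$. ∎

## 4. An example and a comparison

**The order cannot be prescribed.** In the cycle matroid of $K_4$, take
$$A=\{12,23,34\},\qquad B=\{13,14,24\},\qquad x=12,\qquad y=23.$$
Here $D=\{12,14,24\}$ and $F=\{23,24,34\}$, so $x$ can be exchanged only for $b=14$. Then $C=\{12,13,23\}$ and $H=\{13,14,34\}$. Thus $(*)$ holds and the exchange cannot be continued, so no solution starts with $x$.

The proof finds $c=13$ and $d=24$. It exchanges $23$ for $24$, and then $12$ for $13$. So the second attempt and the final choice of order are both needed, even for graphs.

**Comparison with the proof of Kotlar and Ziv.** Our $b,d,c$ are the elements $b_1,b_2,b_3$ of [5], and (F1) takes the place of the circuit–cocircuit statement [5, Proposition 2.8]. Once these elements are chosen, the proof in [5] uses:

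- an inductive identity for unions of fundamental circuits along a serial exchange (Lemma 2.9);
- two further lemmas on how fundamental circuits change under an exchange (Lemmas 2.10 and 2.11);
- two cases, each constructing a new circuit by strong circuit elimination and then determining which elements it contains;
- an extra exchange that reduces the second case to the first.

Here all of this is replaced by the two bullet points and the augmentation in Section 2. The only circuits that appear are $C$ and $D$.

I have not been able to consult the text of Greene and Magnanti [3], and I rely on [7] for the attribution. The itemised comparison is therefore with [5] only. The proof above needs neither the pivot algorithms nor the matroid partition theorem that are the subject of [3].
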